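\documentclass{article}
\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\out}{\mathsf{out}}

\title{Gomory-Hu trees of infinite graphs with arbitrary total weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gomory and Hu, every finite weighted graph has a tree on its vertex set that displays a minimum cut between any two vertices. Jo\'o extended this to infinite graphs whose edge weights have a finite sum. We determine exactly which finitely separable weighted graphs have such a tree. The criterion is stated in terms of finite vertex sets, and it extends to symmetric submodular functions on countable sets with no continuity assumption. We use it to show that a Gomory-Hu tree exists whenever the minimum cut values contain no strictly increasing infinite sequence, and that no weaker condition on the set of these values suffices. We also prove that a countable connected graph has a Gomory-Hu tree for every finitely separable weighting if and only if its blocks are rayless.
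\end{abstract}

\section{Introduction}

A \textbf{weighted graph} is a connected simple graph $G=(V,E)$, of any cardinality, together with a function $c:E\to(0,\infty)$. A \textbf{cut} is a subset $X$ of $V$. Its \textbf{value} $d(X)$ is the total weight of the set $\out(X)$ of edges between $X$ and $V\setminus X$. A \textbf{$u$--$v$ cut} contains $u$ but not $v$. The infimum of the values of the $u$--$v$ cuts is denoted by $\lambda(u,v)$, and a $u$--$v$ cut attaining it is an \textbf{optimal $u$--$v$ cut}. The weighted graph is \textbf{finitely separable} if $\lambda(u,v)<\infty$ for all $u\ne v$. If $e$ is an edge of a tree $T$ on $V$, the vertex sets of the two components of $T-e$ are the \textbf{fundamental cuts} of $e$. We call $T$ a \textbf{Gomory-Hu tree} if for all $u\neq v$ some fundamental cut of $T$ is an optimal $u$--$v$ cut.

Gomory and Hu \cite{GH} found such a tree in every finite weighted graph. Jo\'o \cite{Joo} proved the same under the assumption $\sum_{e\in E}c(e)<\infty$. He also showed that a countable finitely separable graph always has a laminar family containing an optimal cut for each pair of vertices, but need not have a Gomory-Hu tree. His sufficient condition is far from necessary; for instance, no infinite graph with unit weights satisfies it.

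In this paper we give a condition that is both necessary and sufficient. Call a nonempty set $F\subseteq V$ \textbf{closed} if
\begin{center}
for every $u\in V\setminus F$ there are an $s\in F$ and an optimal $u$--$s$ cut disjoint from $F$.
\end{center}
Thus cutting $u$ off from all of $F$ costs no more than cutting it off from a suitable single vertex of $F$. We prove that \emph{a finitely separable weighted graph has a Gomory-Hu tree if and only if any two vertices lie in a finite closed set}. We then determine the sets of values of $\lambda$ that guarantee a Gomory-Hu tree, and the countable graphs that have one for every finitely separable weighting.

The other related results we know of concern cuts with finitely many edges. Dicks and Dunwoody \cite{DD}, Dunwoody \cite{Dun}, and Elbracht, Kurkofka and Teegen \cite{EKT} construct canonical nested systems of such cuts for unit or integer weights. For each bound on the value these systems form a tree, which may have nodes that represent no vertex. Without a bound there need not be a tree \cite{EKT}. For integer weights and bounded $\lambda$, our results are close to theirs, the difference being the extra nodes. For real weights, even bounded ones, a new obstruction appears (Section \ref{sec:counter}). For vertex separations of locally finite graphs, Jacobs and Knappe \cite{JK} showed that the analogous passage from a nested system to a tree can fail only at a thick end.

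As in \cite{Joo}, we work with an abstract function $b:\mathcal P(V)\to[0,\infty]$ in place of $d$. We assume that $b$ is \textbf{symmetric} and \textbf{submodular}, that is,
\[ b(X)=b(V\setminus X),\qquad b(X)+b(Y)\ge b(X\cap Y)+b(X\cup Y)\qquad (X,Y\subseteq V). \]
The function $d$ has both properties, and the definitions above carry over to $b$. Jo\'o's main theorem gives an \textbf{abstract Gomory-Hu tree} when $V$ is countable, $\lambda$ is finite, $b$ vanishes exactly on $\varnothing$ and $V$, and $b$ is continuous along monotone sequences of sets. Our characterization uses neither of the last two assumptions.

\section{Preparations}

We first state the results. The main one is the following.

\begin{thm}\label{main}
Let $V$ be a nonempty countable set and let $b:\mathcal P(V)\to[0,\infty]$ be symmetric and submodular, with $\lambda(u,v)<\infty$ for all $u\ne v$. Then $b$ has an abstract Gomory-Hu tree if and only if
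\begin{enumerate}
\item[(i)] an optimal $u$--$v$ cut exists for all $u\neq v$, and
\item[(ii)] any two vertices lie in a finite closed set.
\end{enumerate}
In this case the finite closed sets are exactly the vertex sets of the finite subtrees of Gomory-Hu trees.
\end{thm}

\begin{cor}\label{graphs}
A finitely separable weighted graph of any cardinality has a Gomory-Hu tree if and only if it satisfies (ii).
\end{cor}

We shall use the following result of Jo\'o \cite[Section 2]{Joo}. Suppose that $V$ and $b$ are as in the first sentence of Theorem \ref{main}, that $b$ vanishes exactly on $\varnothing$ and $V$, and that $b(\lim X_n)\le\liminf b(X_n)$ for every monotone sequence $(X_n)$. Then for all $u\ne v$ there is an optimal $u$--$v$ cut $\boldsymbol{X_{u,v}}$ contained in every optimal $u$--$v$ cut. This applies to every countable finitely separable weighted graph.

Put $\lambda(u,u)=\infty$. Borrowing a term from the theory of ultrametric spaces, we call a weighted graph \textbf{spherically complete} if, for every sequence $(u_n)$ of vertices with $\lambda(u_n,u_{n+1})$ strictly increasing, there is a vertex $w$ with $\lambda(w,u_n)\ge\lambda(u_n,u_{n+1})$ for all $n$. For these graphs the criterion becomes a boundedness condition.

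\begin{thm}\label{spherical}
A countable, finitely separable, spherically complete weighted graph has a Gomory-Hu tree if and only if the set $\{\lambda(u,r): u\ne r,\ y\in X_{u,r}\}$ is bounded for all $r\neq y\in V$.
\end{thm}

\begin{thm}\label{values}
Let $\Lambda\subseteq(0,\infty)$. Every weighted graph with $\lambda(u,v)\in\Lambda$ for all $u\ne v$ has a Gomory-Hu tree if and only if $\Lambda$ contains no strictly increasing infinite sequence.
\end{thm}

If the total weight is finite, then for each $\varepsilon>0$ only finitely many vertices have $d(\{v\})\ge\varepsilon$, so only finitely many values of $\lambda$ exceed $\varepsilon$. Hence Theorem \ref{values} contains Jo\'o's theorem for graphs. It also covers, for example, all graphs of bounded degree with finitely many different edge weights.

A \textbf{ray} is a one-way infinite path. A \textbf{block} is a maximal connected subgraph without a cutvertex.

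\begin{thm}\label{rayless}
A countable connected graph has a Gomory-Hu tree for every finitely separable weighting if and only if none of its blocks contains a ray.
\end{thm}

In the rest of this section $b$ is symmetric and submodular, and $\lambda(u,v)<\infty$ for $u\ne v$. The next proposition and lemma are standard.

\begin{prop}\label{ultra}
We have $\lambda(u,w)\ge\min\{\lambda(u,v),\lambda(v,w)\}$ for all $u,v,w$. If $w,f,s$ are distinct and $\lambda(w,s)<\lambda(w,f)$, then $\lambda(f,s)=\lambda(w,s)$, and the optimal $w$--$s$ cuts are exactly the optimal $f$--$s$ cuts.
\end{prop}
\begin{proof}
A cut separating $u$ from $w$ separates one of them from $v$. This gives the inequality, and two applications of it give $\lambda(f,s)=\lambda(w,s)$. A cut of this value cannot separate $w$ and $f$.
\end{proof}

\begin{lem}\label{uncross}
Let $X$ be an optimal $s$--$t$ cut and $Y$ an optimal $u$--$v$ cut.
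\begin{enumerate}
\item If $u\in X$ and $t\notin Y$, then $Y\cap X$ is an optimal $u$--$v$ cut.
\item If $u\notin X$ and $s\notin Y$, then $Y\setminus X$ is an optimal $u$--$v$ cut.
\end{enumerate}
\end{lem}
\begin{proof}
In the first case $X\cup Y$ is an $s$--$t$ cut, so $b(X\cup Y)\ge b(X)$. By submodularity the $u$--$v$ cut $X\cap Y$ has value at most $b(Y)$. For the second case apply the first to $V\setminus X$.
\end{proof}

\begin{claim}\label{treefacts}
Let $T$ be a tree on $V$.
\begin{enumerate}
\item $T$ is a Gomory-Hu tree if and only if, for each edge $st$ of $T$, its fundamental cut containing $s$ is an optimal $s$--$t$ cut.
\item If $T$ is a Gomory-Hu tree, then the vertex set of every subtree of $T$ is closed.
\item If $T$ is a Gomory-Hu tree and $x\ne y$, then $\lambda$ takes only finitely many values on the pairs $u\ne v$ for which every optimal $u$--$v$ cut separates $x$ and $y$.
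\end{enumerate}
\end{claim}
\begin{proof}
1. The condition is necessary because $st$ is the only edge whose fundamental cuts separate $s$ and $t$. For sufficiency (see also \cite{Joo}), choose an edge $st$ on the $u$--$v$ path of $T$ with $\lambda(s,t)$ minimum. Its fundamental cuts separate $u$ and $v$, and $\lambda(u,v)\ge\lambda(s,t)$ by Proposition \ref{ultra}.

2. Let $u$ lie outside the subtree, and let $s$ be the nearest vertex of the subtree. Some fundamental cut is an optimal $u$--$s$ cut. Its edge lies on the $u$--$s$ path, so the cut misses the subtree.

3. Each such value is the value of a fundamental cut of an edge on the $x$--$y$ path.
\end{proof}

Call $s\in A$ a \textbf{gate} of a set $A\subseteq V$ if for every $w\in A\setminus\{s\}$ some optimal $w$--$s$ cut is contained in $A$. For an optimal cut $X$ and distinct $v,w\in X$, write $\boldsymbol{w\prec_X v}$ if no optimal $w$--$v$ cut is contained in $X$. The gates of $X$ are then its $\prec_X$-minimal elements. This order is due to Jo\'o \cite{Joo}, who defined it through smallest optimal cuts. These need not exist in our setting, so we verify its properties directly.

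\begin{lem}\label{order}
Assume (i), let $X$ be an optimal $s$--$t$ cut, and let $v,w\in X$ be distinct.
\begin{enumerate}
\item $w\prec_X v$ if and only if every optimal $w$--$v$ cut contains $t$.
\item $\prec_X$ is a strict partial order.
\item If $z\in X$ and $s\not\prec_X z$, then $X$ is an optimal $z$--$t$ cut. This applies in particular to every gate $z$ of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement 1 follows from Lemma \ref{uncross}/1. The complement of an optimal $w$--$v$ cut is an optimal $v$--$w$ cut, so 1 shows that $\prec_X$ is asymmetric.

Let $w\prec_X v\prec_X z$. By asymmetry $w\ne z$, and there is an optimal $z$--$v$ cut $Y\subseteq X$. Suppose that there is an optimal $w$--$z$ cut $Z\subseteq X$. If $\lambda(z,v)<\lambda(z,w)$, then $Y$ is an optimal $w$--$v$ cut by Proposition \ref{ultra}, contrary to $w\prec_X v$. So $b(Z)\le\lambda(z,v)$. Then $v\notin Z$, since otherwise $Z$ would be an optimal $v$--$z$ cut inside $X$. Hence $Z$ is a $w$--$v$ cut. It is optimal, because $\lambda(w,v)\ge\min\{\lambda(w,z),\lambda(z,v)\}=b(Z)$. This again contradicts $w\prec_X v$, and 2 follows.

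For 3 we may assume $z\neq s$. An optimal $s$--$z$ cut inside $X$ is an $s$--$t$ cut, so $\lambda(s,z)\ge b(X)$. Hence $\lambda(z,t)\ge\min\{\lambda(z,s),\lambda(s,t)\}=b(X)$.
\end{proof}

The last lemma of this section reduces uncountable graphs to countable ones. For a block $B$ of $G$ and $v\in V$, let $\pi_B(v)$ be the unique vertex of $B$ in the component of $G-E(B)$ containing $v$. Blocks carry the weights inherited from $G$.

\begin{lem}\label{blocks}
Let $G$ be a finitely separable weighted graph.
\begin{enumerate}
\item Every block $B$ is countable, and $\lambda$ computed in $B$ agrees with $\lambda$ computed in $G$.
\item If every block has a Gomory-Hu tree, then so does $G$.
\item If $G$ satisfies (ii), then so does every block.
\end{enumerate}
\end{lem}
\begin{proof}
1. An uncountable block $B$ has a vertex $v$ of uncountable degree. Take a tree in $B-v$ that contains all neighbours of $v$ in $B$ and is the union of its paths between them. This tree is uncountable, so it has a vertex $w$ of uncountable degree. We obtain uncountably many edge-disjoint $v$--$w$ paths, whence $\lambda(v,w)=\infty$, a contradiction.

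A cut $X$ of $B$ has the same value as the cut $\pi_B^{-1}(X)$ of $G$, and restricting a cut of $G$ to $B$ does not increase its value. This proves the assertion about $\lambda$.

2. The union of Gomory-Hu trees $T_B$ of the blocks is a tree on $V$. Its fundamental cuts are the sets $\pi_B^{-1}(X)$, where $X$ is a fundamental cut of $T_B$. Apply Claim \ref{treefacts}/1.

3. Let $F$ be a finite closed set containing two given vertices of $B$. We show that $\pi_B(F)$ is closed in $B$. Let $u\in V(B)\setminus\pi_B(F)$, and take $s\in F$ and an optimal $u$--$s$ cut $X$ disjoint from $F$. By optimality both $X$ and $V\setminus X$ induce connected graphs. So any two edges of $\out(X)$ lie on a common cycle, and $\out(X)$ lies in one block. That block is $B$, since $X$ separates $u$ from $F\cap V(B)$. Thus $X=\pi_B^{-1}(X\cap V(B))$, and $X\cap V(B)$ is a $u$--$\pi_B(s)$ cut of $B$ missing $\pi_B(F)$. It is optimal, because every $u$--$\pi_B(s)$ cut of $B$ lifts to a $u$--$s$ cut of $G$ of the same value.
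\end{proof}

\section{Counterexamples}\label{sec:counter}

In the counterexample of \cite{Joo} the function $\lambda$ is unbounded. We show that any strictly increasing sequence of values, bounded or not, can prevent a Gomory-Hu tree. This is the ``only if'' part of Theorem \ref{values}.

Let $0<a_0<a_1<\cdots$. Define $q_0=0$, $q_{n+1}=(q_n+a_n)/3$ and $p_n=a_n-q_n$. By induction $q_n\le a_n/2$, so $p_n\ge a_0/2$. Weight the complete graph on $\{v_n:n\in\mathbb N\}$ by
\[ c(v_mv_n)=\frac{p_m}{3}\left(\frac23\right)^{n-m-1}\qquad(m<n). \]
The edges from $v_n$ to later vertices have total weight $p_n$. Those to earlier vertices have total weight $q_n$, by induction and the identity $q_{n+1}=\frac23q_n+\frac13p_n$. Hence $d(\{v_n\})=a_n$.

\begin{claim}\label{example}
For $m<n$ we have $\lambda(v_m,v_n)=a_m$, and $\{v_m\}$ is the only optimal $v_m$--$v_n$ cut. This weighted graph has no Gomory-Hu tree.
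\end{claim}
\begin{proof}
Every edge $v_jv_{j+1}$ has weight at least $a_0/6$, so a cut of finite value is finite or cofinite. Let $X$ be a nonempty finite set with last vertex $v_k$, and let $\alpha$ be the weight of the edges between $v_k$ and $X\setminus\{v_k\}$. Each vertex before $v_k$ sends twice as much weight to $\{v_j:j>k\}$ as to $v_k$. Therefore
\[ d(X)\ge(a_k-\alpha)+2\alpha=a_k+\alpha. \]
If $X$ separates $v_m$ and $v_n$, then $k\ge m$. So $d(X)\ge a_m$, with equality only for $X=\{v_m\}$.

Now let $F$ be finite with $|F|\ge2$, and let $u$ come after all vertices of $F$. For $s\in F$ the only optimal $u$--$s$ cut is $V\setminus\{s\}$, which meets $F$. So $F$ is not closed, and Claim \ref{treefacts}/2 excludes a Gomory-Hu tree.
\end{proof}

\begin{rem}
The same obstruction occurs in graphs of bounded degree. Let $0<\varepsilon<1$. In the grid $\mathbb Z^2$, give the edges $e_1,e_2,\dots$ of an infinite matching the weights $1+\varepsilon(1-2^{-n})$, and all other edges weight $1$. A cut of finite value has a finite side, and at least six edges leave any finite set with two or more vertices. So the optimal cuts are singletons and their complements. Every finite $F$ misses a vertex of larger weighted degree than all vertices of $F$. As above, there is no Gomory-Hu tree.
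\end{rem}

\begin{rem}
Theorem \ref{main} fails for uncountable $V$. Let $V$ be the Cantor set. Let $b$ be $0$ on $\varnothing$ and $V$, $1$ on the other clopen sets, and $\infty$ elsewhere. This function is symmetric and submodular, $\lambda(u,v)=1$ for all $u\neq v$, and every nonempty finite set is closed in our sense. A Gomory-Hu tree would have uncountably many fundamental cuts, all of them clopen. But there are only countably many clopen sets.
\end{rem}

\section{Existence of an abstract Gomory-Hu tree}

We now prove Theorem \ref{main}. Condition (i) is necessary by definition. Condition (ii) is necessary by Claim \ref{treefacts}/2, applied to the path between the two vertices. So assume (i) and (ii).

We split the parts of a finite partition one at a time, in the manner of Gomory and Hu. The difficulty is to do this without ever moving an edge that has already been drawn. Closed sets make this possible, because they reduce each choice to a finite problem.

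\begin{lem}\label{twin}
Let $F$ be closed, $s\in F$ and $w\notin F$. At least one of the following holds.
\begin{enumerate}
\item[(a)] Some optimal $w$--$s$ cut is disjoint from $F$.
\item[(b)] There is an $f\in F\setminus\{s\}$ such that the optimal $w$--$s$ cuts are exactly the optimal $f$--$s$ cuts. Moreover, for every $z\ne s$, no optimal $z$--$s$ cut separates $w$ and $f$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $f\in F$ and an optimal $w$--$f$ cut disjoint from $F$. It is a $w$--$s$ cut, so $\lambda(w,s)\le\lambda(w,f)$. Equality gives (a). Otherwise Proposition \ref{ultra} gives the first assertion of (b).

Suppose that an optimal $z$--$s$ cut $X$ contains exactly one of $w$ and $f$, and call this vertex $p$. Let $Y$ be an optimal $p$--$s$ cut. By Lemma \ref{uncross}/1, $X\cap Y$ is an optimal $p$--$s$ cut too. It therefore contains both $w$ and $f$, a contradiction.
\end{proof}

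\begin{lem}\label{split}
Let $F$ be finite and closed, let $s\in F$ be a gate of a set $A$, and suppose that $K:=(F\cap A)\setminus\{s\}$ is nonempty. Then there are an $s'\in K$ and an optimal $s'$--$s$ cut $X\subseteq A$ such that $s'$ is a gate of $X$ and $s$ is a gate of $A\setminus X$.
\end{lem}
\begin{proof}
For each $v\in K$ choose an optimal $v$--$s$ cut $X_v\subseteq A$ with $|X_v\cap F|$ minimum. Choose $u\in K$ with $|X_u\cap F|$ maximum, and put $X=X_u$.

We first show that $s$ is a gate of $A\setminus X$. Let $w\in A\setminus X$ with $w\ne s$. It suffices to find an optimal $w$--$s$ cut $Y\subseteq A$ with $u\notin Y$, for then $Y\setminus X$ is an optimal $w$--$s$ cut by Lemma \ref{uncross}/2.

If $w\in F$, take $Y=X_w$. Indeed, suppose that $u\in X_w$. Then $X\cap X_w$ is an optimal $u$--$s$ cut, so $X\cap F\subseteq X_w$ by the choice of $X_u$. As $w\in X_w\setminus X$, this contradicts the choice of $u$.

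If $w\notin F$, fix an optimal $w$--$s$ cut $Y_0\subseteq A$ and apply Lemma \ref{twin}. In case (a), let $Y$ be the intersection of $Y_0$ with an optimal $w$--$s$ cut disjoint from $F$. In case (b), we have $f\in Y_0\subseteq A$, and $f\notin X$ because $w\notin X$. By the previous paragraph, applied to $f$, we may take $Y=X_f$.

Now let $s'$ be $\prec_X$-minimal in the finite nonempty set $F\cap X$. Since $u\not\prec_X s'$, Lemma \ref{order}/3 shows that $X$ is an optimal $s'$--$s$ cut. It remains to check that $w\not\prec_X s'$ for $w\in X\setminus F$. Apply Lemma \ref{twin} to $s'$ and $w$. In case (a), some optimal $w$--$s'$ cut misses $s$, and we are done by Lemma \ref{order}/1. In case (b), the optimal $s$--$s'$ cut $V\setminus X$ does not separate $w$ and $f$, so $f\in F\cap X$. By the minimality of $s'$, some optimal $f$--$s'$ cut lies inside $X$. This cut is also an optimal $w$--$s'$ cut.
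\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A \textbf{partial tree} consists of a tree on a finite set $S\subseteq V$ and a partition $(A_s:s\in S)$ of $V$, subject to two conditions:
\begin{itemize}
\item each $s\in S$ is a gate of $A_s$;
\item for each edge $st$, the union of the parts indexed by the vertices on the side of $s$ is an optimal $s$--$t$ cut.
\end{itemize}
By (i), any single vertex $r$ with $A_r=V$ forms a partial tree.

Suppose that Lemma \ref{split} applies to $A=A_s$. Attach $s'$ to $s$ as a new leaf, put $A_{s'}=X$, and replace $A_s$ by $A_s\setminus X$. The result is a partial tree, and the cuts belonging to the old edges are unchanged.

Any given $y\notin S$ can be added to $S$ by finitely many such steps. To see this, let $y\in A_s$ and choose a finite closed set $F$ containing $s$ and $y$. Apply Lemma \ref{split} with this $F$ to the part containing $y$, and repeat as long as $y\notin S$. The index of that part always lies in $F$, so the lemma remains applicable. Each step adds a new element of $F$ to $S$, so the process stops.

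Do this for all $y$ along an enumeration of $V$. The union $T$ of the resulting increasing sequence of trees is a tree on $V$. The cut belonging to an edge never changes, and every vertex $v$ eventually lies in a part $A_v$ of its own. Hence this cut is a fundamental cut of the edge in $T$. By Claim \ref{treefacts}/1, $T$ is a Gomory-Hu tree.

Finally, let $F$ be any finite closed set. Start from some $r\in F$ and apply Lemma \ref{split} with this $F$ until $S=F$. Continuing as above, we get a Gomory-Hu tree in which $F$ induces a subtree. The converse is Claim \ref{treefacts}/2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{graphs}]
Necessity is Claim \ref{treefacts}/2. If $G$ satisfies (ii), then its blocks are countable and satisfy (ii) by Lemma \ref{blocks}. They satisfy (i) by Jo\'o's result quoted above. Apply Theorem \ref{main} and Lemma \ref{blocks}/2.
\end{proof}

\begin{rem}
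For $x\ne y$ and $k=\lambda(x,y)$, the set $F=\{u:\lambda(u,x)\ge k\}$ contains $x$ and $y$. It is closed, because for $u\notin F$ an optimal $u$--$x$ cut has value less than $k$ and so misses $F$. Under the hypotheses of Jo\'o's abstract theorem, (i) holds, $k>0$, and $F$ is finite. Indeed, by an argument from \cite{Joo}, an infinite $F\setminus\{x\}$ would contain a decreasing sequence of nonempty sets with empty intersection, all of value at least $k$, contrary to continuity. So Theorem \ref{main} contains that theorem as well.
\end{rem}

\section{Spherically complete graphs}

In this section we prove Theorems \ref{spherical} and \ref{values}. Let $G$ be a countable finitely separable weighted graph. Lemma \ref{uncross}/1 gives the following rule.
\begin{equation}\label{rule}
\text{If $X$ is an optimal $s$--$t$ cut, $u\in X$ and $t\notin X_{u,v}$, then $X_{u,v}\subseteq X$.}
\end{equation}
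As observed in \cite{Joo}, any two members of $\mathcal C_r:=\{X_{u,r}:u\ne r\}$ are comparable or disjoint. Indeed, they are comparable by \eqref{rule} if $u\in X_{v,r}$ or $v\in X_{u,r}$, and disjoint by Lemma \ref{uncross}/2 otherwise. We call the maximal members of $\mathcal C_r$ the \textbf{branches at $r$}.

The next lemma takes the place of Jo\'o's lemma on monotone sequences of optimal cuts. It needs only a bound on the values, in place of finite total weight. For unit weights, compare the statement on chains of bonds of bounded size in \cite[Section 2]{EKT}.

\begin{lem}\label{chain}
Let $X_0\subseteq X_1\subseteq\cdots$, where $X_n$ is an optimal $s_n$--$t_n$ cut. Suppose that $\sup_n d(X_n)<\infty$ and $X:=\bigcup_nX_n\ne V$.
\begin{enumerate}
\item We have $t_n\notin X$ for all large $n$.
\item If there is a vertex $t$ with $t_n=t$ and $X_n=X_{s_n,t}$ for all $n$, then $(X_n)$ is eventually constant.
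\end{enumerate}
\end{lem}
\begin{proof}
Every finite subset of $\out(X)$ lies in $\out(X_n)$ for large $n$, so $d(X)<\infty$. Also $d(X)>0$, as $G$ is connected. Let $\varepsilon_n$ be the weight of the edges between $X\setminus X_n$ and $V\setminus X$. Since $d(X)$ is finite, $\varepsilon_n\to0$. Counting edges gives
\begin{equation}\label{count}
d(X\setminus X_n)=d(X_n)-d(X)+2\varepsilon_n.
\end{equation}
If $t_n\in X$, then $X\setminus X_n$ is a $t_n$--$s_n$ cut, so \eqref{count} yields $2\varepsilon_n\ge d(X)$. This proves 1.

In 2, each $X_n$ is an $s_0$--$t$ cut and $X$ is an $s_n$--$t$ cut, so $d(X_0)\le d(X_n)\le d(X)$. Choose $m$ with $2\varepsilon_m<d(X_0)$. By \eqref{count}, $d(X\setminus X_m)<d(X_0)\le\lambda(s_n,t)$ for every $n$. Hence $s_n\in X_m$, and $X_n\subseteq X_m$ by \eqref{rule}.
\end{proof}

\begin{lem}\label{gate}
If $G$ is spherically complete, then every optimal cut has a gate.
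\end{lem}
\begin{proof}
Let $X$ be an optimal $s$--$t$ cut, and write $\prec$ for $\prec_X$. By Zorn's lemma it suffices to show that every nonempty chain in $P=\{v\in X:v\preceq s\}$ has a lower bound in $P$. A chain without a least element has a coinitial sequence $s_0\succ s_1\succ\cdots$. Colour each triple $i<j<l$ according to whether $\lambda(s_i,s_j)<\lambda(s_j,s_l)$. By Ramsey's theorem we may pass to a subsequence and assume that $k_n:=\lambda(s_n,s_{n+1})$ is strictly increasing or non-increasing.

Suppose that $(k_n)$ is non-increasing. Put $A_n=X_{s_n,s_{n+1}}$. Since $s_n\not\prec s_{n+1}$, we have $A_n\subseteq X$. Let $n\ge1$, and recall that no optimal $s_n$--$s_{n-1}$ cut lies inside $X$. It follows that $s_{n-1}\in A_n$, as otherwise $A_n$, of value $k_n\le k_{n-1}$, would be such a cut. It also follows that $s_{n+1}\notin A_{n-1}$. Otherwise Lemma \ref{uncross}/1, applied to $A_n$ and $V\setminus A_{n-1}$, would show that $A_n\setminus A_{n-1}$ is such a cut. Now \eqref{rule} gives $A_{n-1}\subseteq A_n$. The sets $A_n$ have bounded values, and their union lies in $X$ and contains every $s_{n+1}$. This contradicts Lemma \ref{chain}/1.

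So $(k_n)$ is strictly increasing, and there is a vertex $w$ with $\lambda(w,s_n)\ge k_n$ for all $n$. By Lemma \ref{order}, $X$ is an optimal $s_0$--$t$ cut, and every optimal $s_1$--$s_0$ cut contains $t$. Hence $k_0\ge d(X)$. Then $\lambda(w,s_1)\ge k_1>d(X)$, so $w\in X$. For every $n$ we have $\lambda(s_{n+1},w)>\lambda(s_{n+1},s_n)$, so $w$ differs from every $s_n$. By Proposition \ref{ultra}, the optimal $w$--$s_n$ cuts are the optimal $s_{n+1}$--$s_n$ cuts. Thus $w\prec s_n$ for all $n$, and $w$ is the required lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherical}]
If $y\in X_{u,r}$, then every optimal $u$--$r$ cut separates $y$ and $r$. So the condition is necessary by Claim \ref{treefacts}/3.

Assume that it holds. For $y\ne r$, the members of $\mathcal C_r$ containing $y$ form a nonempty chain with bounded values. By Lemma \ref{chain}/2 this chain has a largest element. Thus the branches at $r$ partition $V\setminus\{r\}$, and each member of $\mathcal C_r$ lies in a branch.

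Fix an enumeration of $V$ of type at most $\omega$, and let $x\ne y$. We construct a finite closed set containing $x$ and $y$, using the top-down procedure of \cite{Joo} with a rule for choosing among gates. Put $X_0=V$ and $s_0=x$. As long as $s_n\ne y$, let $X_{n+1}$ be the branch at $s_n$ containing $y$, and let $s_{n+1}$ be the first gate of $X_{n+1}$ in the enumeration. Gates exist by Lemma \ref{gate}, and $X_{n+1}$ is an optimal $s_{n+1}$--$s_n$ cut by Lemma \ref{order}/3.

We have $X_{n+1}\subseteq X_n\setminus\{s_n\}$. To see this, write $X_{n+1}=X_{u,s_n}$. If $u\in X_n$, use that $s_n$ is a gate of $X_n$. If $u\notin X_n$, then \eqref{rule} applied to $V\setminus X_n$ gives $X_{n+1}\cap X_n=\varnothing$, although both sets contain $y$. In particular the vertices $s_n$ are distinct.

Suppose that the procedure stops with $s_m=y$. Then $F=\{s_0,\dots,s_m\}$ is closed. Indeed, for $u\notin F$ take the largest $n\le m$ with $u\in X_n$. The cut $X_{u,s_n}$ lies in $X_n\setminus\{s_n\}$, so it misses $s_0,\dots,s_n$. If $n<m$, it is also disjoint from the branch $X_{n+1}$, because that branch does not contain $u$. So it misses $F$. By Theorem \ref{main}, it remains to show that the procedure stops.

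Suppose that it does not. The sets $V\setminus X_{n+1}$ form an increasing sequence of optimal $s_n$--$s_{n+1}$ cuts. Their union contains every $s_n$ but not $y$. By Lemma \ref{chain}/1 no subsequence has bounded values, so $k_n:=\lambda(s_n,s_{n+1})\to\infty$. Hence infinitely many $n$ satisfy $k_n<k_j$ for all $j>n$. For such an $n$, Proposition \ref{ultra} gives $\lambda(s_n,s_m)=k_n$ for all $m>n$. Spherical completeness, applied to these vertices $s_n$, yields a vertex $w$ with $\lambda(w,s_n)\geq k_n$ for these $n$. By Proposition \ref{ultra},
\[ \lambda(w,s_m)\to\infty\qquad(m\to\infty). \]
Each $X_n$ has finite value and contains $s_m$ for all $m\ge n$. So $w$ lies in every $X_n$, and therefore differs from every $s_n$.

If $w$ is a gate of $X_n$ for some $n\ge1$, then $s_n$ precedes $w$ in the enumeration. This can happen for only finitely many $n$. So for all large $n$ there is a $u_n\in X_n\setminus\{w\}$ with $Z_n:=X_{u_n,w}\not\subseteq X_n$. By \eqref{rule}, $s_{n-1}\in Z_n$. Also $s_n\in Z_n$, since otherwise \eqref{rule} would give $Z_n\subseteq X_{u_n,s_n}\subseteq X_n$. Thus $s_{n-1}$ and $s_n$ lie in the same branch at $w$. It follows that a single branch $Z$ at $w$ contains $s_n$ for all large $n$. Then $\lambda(w,s_n)\le d(Z)<\infty$ for these $n$, a contradiction.
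\end{proof}

\begin{proof}[Proof of Theorem \ref{values}]
One direction is Claim \ref{example}. Suppose that $\Lambda$ contains no strictly increasing infinite sequence, and let $G$ have all its values of $\lambda$ in $\Lambda$. By Lemma \ref{blocks}/1 each block of $G$ is countable and has its values in $\Lambda$. So each block is vacuously spherically complete. As $\Lambda$ is bounded, Theorem \ref{spherical} gives each block a Gomory-Hu tree. Apply Lemma \ref{blocks}/2.
\end{proof}

\section{Graphs with rayless blocks}

We prove the two directions of Theorem \ref{rayless} separately.

\begin{lem}\label{pendant}
Let $G$ be a rayless finitely separable weighted graph, and let $(u_n)$ be a sequence of distinct vertices. There are an infinite set $I\subseteq\mathbb N$, a vertex $x$, and pairwise disjoint sets $Q_n\subseteq V\setminus\{x\}$ with $u_n\in Q_n$ for $n\in I$, such that the weight $\varepsilon_n$ of the edges between $Q_n$ and $V\setminus(Q_n\cup\{x\})$ tends to $0$.
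\end{lem}
\begin{proof}
There is a finite set $W$ such that the $u_n$ meet infinitely many components of $G-W$. Otherwise we could build a ray $v_0v_1\dots$ as follows. Start with $G_0=G$ and any $v_0$. Let $G_{i+1}$ be a component of $G_i-v_i$ containing infinitely many $u_n$, and let $v_{i+1}$ be a neighbour of $v_i$ in $G_{i+1}$.

Separate each pair of vertices of $W$ by a cut of finite value. These finitely many cuts partition $V$ into finitely many classes. Each class has finite value and contains at most one vertex of $W$. Choose a class $P$ and an infinite $I$ such that the $u_n$ with $n\in I$ lie in $P$ and in distinct components $D_n$ of $G-W$. Choose $x\in W$ with $P\cap W\subseteq\{x\}$, and put $Q_n=P\cap V(D_n)$. The edge sets defining the $\varepsilon_n$ are pairwise disjoint subsets of $\out(P)$. Hence $\sum_{n\in I}\varepsilon_n\le d(P)<\infty$.
\end{proof}

\begin{claim}
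Every finitely separable weighted graph with rayless blocks has a Gomory-Hu tree.
\end{claim}
\begin{proof}
By Lemma \ref{blocks} we may assume that $G$ is countable and rayless. We verify the conditions of Theorem \ref{spherical}. In the notation of Lemma \ref{pendant}, every cut $Y$ with $x\notin Y$ satisfies
\begin{equation}\label{local}
d(Y\cap Q_n)\le\varepsilon_n+\sum\{c(e):e\in\out(Y),\ e\text{ meets }Q_n\}.
\end{equation}

Let $k_n=\lambda(u_n,u_{n+1})$ be strictly increasing. By Proposition \ref{ultra}, $\lambda(u_n,u_m)=k_n$ for $n<m$, so the $u_n$ are distinct. Apply Lemma \ref{pendant}. For $m\in I$, the set $X_{u_m,x}\cap Q_m$ separates $u_m$ from $u_l$ for every later $l\in I$. So \eqref{local} gives $\lambda(u_m,x)\ge k_m-\varepsilon_m$. Given $n$, choose $m\in I$ with $m>n$ and $\varepsilon_m<k_{n+1}-k_n$. Then
\[ \lambda(x,u_n)\ge\min\{\lambda(x,u_m),\lambda(u_m,u_n)\}=k_n. \]
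Thus $G$ is spherically complete.

Next suppose that $y\in X_{u_n,r}$ for all $n$ and $\lambda(u_n,r)\to\infty$. We may take the $u_n$ distinct and apply Lemma \ref{pendant}. Fix a $y$--$r$ path, and let $\eta>0$ be the least weight of its edges. For large $n\in I$ the set $Q_n$ misses this path. Then $X_{u_n,x}\cap Q_n$ is a $u_n$--$r$ cut, so $\lambda(u_n,x)\ge\lambda(u_n,r)-\varepsilon_n\to\infty$. By Proposition \ref{ultra}, $\lambda(x,r)=\infty$, that is, $x=r$.

Some edge of the path lies in $\out(X_{u_n,r})$, and it does not meet $Q_n$. By \eqref{local}, the $u_n$--$r$ cut $X_{u_n,r}\cap Q_n$ has value at most $\lambda(u_n,r)-\eta+\varepsilon_n$. This is impossible for large $n\in I$.
\end{proof}

For the converse we need a subgraph resembling an infinite fan or ladder. The following lemma is a routine piece of infinite graph theory, which we prove for completeness.

\begin{lem}\label{ladder}
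Let $B$ be a $2$-connected graph containing a ray. Then $B$ contains a ray $R$, a tree $C$ disjoint from $R$, and infinitely many edges from $C$ to distinct vertices of $R$, called \textbf{rungs}, with the following property. For each $e\in E(C)$, exactly one component $C_e$ of $C-e$ meets only finitely many rungs.
\end{lem}
\begin{proof}
We first find a ray $R$ and a connected subgraph $D$ of $B-R$ with infinitely many neighbours on $R$. Take any ray $z_0z_1\dots$. Call a path a \emph{jump} if its ends lie on this ray but its inner vertices and its edges do not. If some $z_i$ has jumps to infinitely many vertices, let $R=z_{i+1}z_{i+2}\dots$ and let $D$ be the component of $B-R$ containing $z_i$.

Otherwise put $q_0=1$. For $n\ge1$ choose a jump $P_n$ from $z_{p_n}$ to $z_{q_n}$ with $p_n<q_{n-1}<q_n$ and with $q_n$ maximum. Such a jump exists because $z_{q_{n-1}}$ is not a cutvertex. By maximality the $P_n$ are internally disjoint, and
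\[ p_1<q_0\le p_2<q_1\le p_3<q_2\le p_4<\cdots. \]
Join $P_n$ to $P_{n+2}$ by the segment $z_{q_n}\dots z_{p_{n+2}}$. This gives two disjoint rays, one for each parity of $n$, which are linked by the segments $z_{p_{n+1}}\dots z_{q_n}$. Let $R$ be one of these rays, and let $D$ be the component of $B-R$ containing the other.

Now add to $D$ each of its neighbours on $R$ as a leaf, using one edge of $B$ for each. Let $U$ be the set of these leaves. By the star-comb lemma \cite[Lemma 8.2.2]{Die}, a connected graph with an infinite vertex set $U$ contains a comb with all teeth in $U$ or a subdivided infinite star with all leaves in $U$. Deleting $U$ from this comb or star gives $C$, and the deleted edges are the rungs.
\end{proof}

\begin{claim}
If a block of a countable connected graph $G$ contains a ray, then $G$ has a finitely separable weighting without a Gomory-Hu tree.
\end{claim}
\begin{proof}
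Our weighting is modelled on Jo\'o's example \cite[Section 3]{Joo}, which is an infinite fan. Take $R=r_0r_1\dots$, the tree $C$ and the rungs from Lemma \ref{ladder}. Assign weights as follows.
\begin{itemize}
\item Each rung has weight $1$, and $c(r_jr_{j+1})=j+2$.
\item For $e\in E(C)$, the weight $c(e)$ is one more than the number of rungs meeting $C_e$.
\item The remaining edges get positive weights with sum less than $1$.
\end{itemize}
The sets $R_i=\{r_0,\dots,r_i\}$, the sets $V(C_e)$, and the singletons outside $R\cup C$ have finite value and separate all pairs of vertices. So the weighting is finitely separable.

Let $\rho_i\le i+1$ be the number of rungs meeting $R_i$. Then
\begin{equation}\label{upper}
d(R_i)<(i+2)+\rho_i+1.
\end{equation}
Let $X$ be an optimal $r_i$--$r_{i+1}$ cut. We show that $X\cap V(R\cup C)=R_i$.

The set $\out(X)$ contains $r_ir_{i+1}$. By \eqref{upper} it therefore contains no later edge of $R$, so $X\cap V(R)\subseteq R_i$. It contains only a finite set $E_0$ of edges of $C$. The subtree $C-\bigcup_{e\in E_0}C_e$ has no edge in $\out(X)$ and meets all but finitely many rungs. As $d(X)<\infty$, this subtree is disjoint from $X$. Hence $X\cap V(C)\subseteq\bigcup_{e\in E_0}V(C_e)$.

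Let $E_1$ consist of $E_0$ together with, if $R_i\not\subseteq X$, the edge $r_lr_{l+1}$, where $l<i$ is the largest index with $r_l\notin X$. Then $E_1\subseteq\out(X)$. Consider a rung that meets $R_i$ and is not in $\out(X)$. If both its ends are in $X$, charge it to an $e\in E_0$ such that it meets $C_e$. If neither end is in $X$, it meets $R_l$, and we charge it to $r_lr_{l+1}$. The weight of each edge of $E_1$ exceeds the number of rungs charged to it by at least $1$. So $E_1\ne\varnothing$ would give $d(X)\ge(i+2)+\rho_i+1$, contrary to \eqref{upper}. Thus $E_1=\varnothing$, and $X\cap V(R\cup C)=R_i$.

Fix a vertex $z$ of $C$. We have shown that every optimal $r_i$--$r_{i+1}$ cut separates $r_0$ and $z$, while $\lambda(r_i,r_{i+1})\ge i+2$. By Claim \ref{treefacts}/3 there is no Gomory-Hu tree.
\end{proof}

The last two claims together prove Theorem \ref{rayless}.

\end{document}
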